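# Sharp Wasserstein stability for Harder–Narasimhan filtrations of persistence modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fersztand proved that the Harder–Narasimhan (HN) filtered rank invariants of finitely presented $\mathbb R^n$-modules are stable in the erosion distance, for two families of stability conditions. We strengthen this $\ell^\infty$ statement to a $p$-Wasserstein stability theorem for every $p\in[1,\infty]$. For both families the constant is $2^{1/p}$, whatever the number of parameters and the size of the modules. For the skyscraper invariant this constant is optimal. The estimate is an $L^p$ average over the slope threshold, and we show that for $p<\infty$ and $n\ge2$ no such estimate holds at a fixed threshold. We also construct HN filtrations over arbitrary posets, for modules that need not be finitely presented and for a class of measures that includes all integrable densities on $\mathbb R^n$.

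## 1. Known results

Fix a field $k$. A *module* over a poset is a functor to $k$-vector spaces. We abbreviate finitely generated and finitely presented to f.g. and f.p., and write ${\uparrow}q=\{x:x\ge q\}$. Over $\mathbb R^n$ we put $\mathbf 1=(1,\dots,1)$ and $V[x]_y=V_{x+y}$.

A stability condition in the sense of [F] is $Z=\beta+i\alpha$, where $\alpha,\beta$ are linear forms on the span of the indicator functions of the sets ${\uparrow}q$, and $\beta$ is strictly positive. Write $\alpha(V)=\alpha(\dim V)$. The slope of $V$ is $\alpha(V)/\beta(V)$. Let $V^\theta$ be the step of the HN filtration that collects the factors of slope at least $\theta$. The *HN filtered rank invariant* is
$$s_V^\theta(x,x')=\operatorname{rank}\big((V[x]^\theta)_0\to V_{x'}\big),\qquad x\le x'.$$
For $\alpha=\delta_0$ this is the *skyscraper invariant*, introduced over finite posets in [FJNT]. Fersztand's main theorems are as follows.

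**Theorem A** [F]. Every f.p. module has a finite HN filtration by f.p. submodules if either

1. the poset is an upper semilattice and $\alpha$ is a finite nonnegative combination of Dirac masses, or
2. the poset is $\mathbb R^n$ and $Z$ is integration against an integrable step function $f$, with $\Re f>0$ and $\Im f$ compactly supported.

**Theorem B** [F]. For such $Z$ and f.p. $\mathbb R^n$-modules, $\sup_\theta d_E(s^\theta_V,s^\theta_{V'})\le d_I(V,V')$.

Here $d_I$ is the interleaving distance. The erosion distance $d_E(s,s')$ is the infimum of the $\varepsilon\ge0$ such that $s(x-\varepsilon\mathbf 1,x'+\varepsilon\mathbf 1)\le s'(x,x')$ for all $x\le x'$, and likewise with $s,s'$ exchanged.

To my knowledge, Theorem B is still the best stability result for these invariants. It is the one quoted in the 2026 papers [FJ] and [BBS]. Chindris, Kang and Kline [CKK] give a general functorial template for erosion bounds.

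For ordinary persistence there is a finer $\ell^p$ theory, due to Skraba–Turner [ST] and Bjerkevik–Lesnick [BL]. Let $W_p$ be the $p$-Wasserstein distance on barcodes, with the $\ell^p$ norm on pairs of endpoints. An unmatched bar costs its distance to the diagonal, and $W_\infty$ is the bottleneck distance.

The *presentation distance* $d_I^p$ is the largest extended pseudometric on f.p. modules that is bounded by the $\ell^p$ distance between the grades of any two presentations with the same matrix. By [BL], $d_I^\infty=d_I$, the distance $d_I^p$ bounds $W_p$ along suitably parametrised lines, and
$$d_I^p=W_p\quad\text{on f.p. one-parameter modules.}\tag{1}$$
I know of no previous stability result for HN invariants with $p<\infty$ and a constant independent of the size of the modules.

## 2. New results

### Existence

Let $\nu$ be a finite measure on the $\sigma$-algebra generated by the upsets of a poset. Call $\nu$ *regular* if the measure of each upset is the supremum of the measures of the f.g. upsets inside it.

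Dirac masses are regular. So is every integrable density on $\mathbb R^n$. Indeed, the boundary of an upset meets each line of direction $\mathbf 1$ at most once, so it is null, and the interior is generated by its rational points. Regularity passes to finite sums, to smaller measures, and to images under order-preserving maps. In particular, densities on axis-parallel faces are regular.

Define the *mass* of an arbitrary module by
$$\nu(V)=\sup\Big\{\int\dim A\,d\nu: A\subset V\text{ f.g.}\Big\}.$$
Every module of bounded pointwise dimension has finite mass. For a signed measure put $\alpha(V)=\alpha^+(V)-\alpha^-(V)$.

**Theorem 1.** On any poset, let $\alpha$ be a signed measure and $\beta$ a positive measure such that $\nu=|\alpha|+\beta$ is regular. For every module $V$ of finite mass and every $\theta\in\mathbb R$, there is a unique submodule $V^\theta$ such that

- **(HN1)** every quotient $B$ of $V^\theta$ has $\alpha(B)\ge\theta\beta(B)$;
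- **(HN2)** every nonzero submodule $A$ of $V/V^\theta$ has $\alpha(A)<\theta\beta(A)$.

It is the largest submodule maximising $\alpha-\theta\beta$. It decreases with $\theta$ and is functorial in $V$. It agrees with the finite HN filtration of [F] whenever the latter exists.

For $V$ of infinite mass, let $V^\theta$ be the sum of the $A^\theta$ over all submodules $A$ of finite mass. This is again functorial.

Theorem 1 covers both kinds of example over $\mathbb R$ for which [F] shows that no finite f.p. filtration exists. Take $V=k_{[0,1)}$ and $\beta=dx$ on $[0,1]$. If $\alpha=x\,dx$ there, then $V^\theta=k_{[\theta,1)}$ for $0\le\theta\le1$. If $\alpha=-\delta_0$, then $V^\theta=k_{(0,1)}$ for $\theta\le0$.

### Stability

Our stability results hold over $\mathbb R^n$ in each of two settings.

- **(M)** $\alpha,\beta$ are as in Theorem 1, and modules are arbitrary.
- **(F)** $Z$ is any stability condition in the sense of [F] for which all f.p. modules have finite HN filtrations. All modules and submodules whose slopes are taken are f.p.

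For $u=(\theta,y)\in\mathbb R\times\mathbb R^n$, define a submodule $S^uV\subset V[y]$ by
$$(S^uV)_x=(V[x]^\theta)_y .$$
The rank invariant of $S^{\theta,0}V$ is $s_V^\theta$. Other values of $y$ give, up to a shift, the invariants of the translates of $Z$.

A *path* is a map $c:\mathbb R\to\mathbb R^n$, not necessarily continuous, such that $c(t')\ge c(t)+(t'-t)\mathbf 1$ for $t\le t'$. The lines used in the matching distance are paths. For pointwise finite-dimensional $V,V'$ put
$$w_p^{u,c}(V,V')=W_p\big((S^uV)\circ c,\ (S^uV')\circ c\big).$$
For $u=(\theta,0)$ this depends only on $s^\theta_V$ and $s^\theta_{V'}$.

**Theorem 2 ($p=\infty$).** For every $u$ we have $d_I(S^uV,S^uV')\le d_I(V,V')$. If $V,V'$ are pointwise finite-dimensional, then for every $\theta$,
$$d_E(s_V^\theta,s_{V'}^\theta)\ \le\ \sup_c\,w_\infty^{(\theta,0),c}(V,V')\ \le\ d_I(V,V').$$

This contains Theorem B. For $p<\infty$ we replace the supremum over $\theta$ by an average with respect to a probability measure $\rho$ on pairs $u=(\theta,y)$. There are two cases, each with a constant $C$.

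**(a)** In either setting, suppose that $\alpha$ is a regular probability measure concentrated on an upset $P$ with $\beta(P)\le1$. In setting (F), assume that $P$ is f.g. Under $\rho$, the number $1/\theta$ is uniform in $(0,1)$, and $y$ is independent of it with law $\alpha$. Put $C=2$.

**(b)** In setting (M), suppose that $\beta$ is a probability measure, and fix $a<b$. Under $\rho$, the number $\theta$ is uniform in $(a,b)$, and $y$ is independent of it with law $\beta$. Put
$$\kappa=\frac{(\alpha-b\beta)^++(a\beta-\alpha)^+}{b-a},\qquad C=2+\kappa(\mathbb R^n).$$
Thus $C=2$ whenever $a\beta\le\alpha\le b\beta$.

Rescaling $\alpha$ and $\beta$ only reparametrises $\theta$. So every stability condition over $\mathbb R^n$ in Theorem A with $\alpha\ne0$ is covered with $C=2$: the first family by (a), and the second by (b).

**Theorem 3 (main theorem).** In cases (a) and (b), for all f.p. modules $V,V'$, all paths $c$ and all $1\le p<\infty$,
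$$\Big(\int w_p^{u,c}(V,V')^p\,d\rho(u)\Big)^{1/p}\le C^{1/p}\,d_I^p(V,V').$$

In particular, take the skyscraper invariant, normalised by $\beta({\uparrow}0)=1$, and write $S_\tau=S^{1/\tau,0}$. Then
$$\boxed{\ \sup_c\Big(\int_0^1W_p\big((S_\tau V)\circ c,(S_\tau V')\circ c\big)^p\,d\tau\Big)^{1/p}\le2^{1/p}\,d_I^p(V,V').\ }\tag{2}$$
Here $S^{\theta,0}V=V$ for $\theta\le1$ (see Section 6). So the integral covers every threshold at which the skyscraper invariant can differ from the rank invariant. Theorem 6 below is a more general version of Theorem 3 for filtered complexes.

**Theorem 4 (sharpness).** Let $\alpha=\delta_0$, and let $\beta$ restrict to a probability measure with positive density on ${\uparrow}0$. Let $1\le p<\infty$.

1. The constant $2^{1/p}$ in (2) is optimal for every $n$.
2. The average over $\tau$ cannot be dropped. Let $n\ge2$, fix $\tau\in(0,1)$ and $\eta>0$, and let $c(t)=t\mathbf 1$. Then $W_p((S_\tau V)\circ c,(S_\tau V')\circ c)$ is unbounded over the pairs with $d_I^p(V,V')\le\eta$.
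3. Theorem 2 improves Theorem B by an unbounded factor. For every $m$ there are f.p. modules with $\sup_\theta d_E(s^\theta_V,s^\theta_{V'})\le1/m$ and $\sup_{\theta,c}w_\infty^{(\theta,0),c}(V,V')\ge1$.

### Sources of the ideas

For finite quivers, the description of HN filtrations by parametric optimisation is known; see [IOS]. Our mass is a length function in the style of Northcott and Reufel [NR]. The first assertion of Theorem 2 is the functoriality argument of [F] and [CKK].

The proof of Theorem 3 adapts two ideas from nonlinear analysis to flags of subspaces. Monotonicity together with a conservation law gives an $L^1$ bound, as in Crandall–Tartar [CT]. Truncation then gives $L^p$ bounds, as in Brezis–Strauss [BS].

## 3. Proof of Theorem 1

**Lemma 5.** Let $\nu$ be regular.

1. If $V$ is a subquotient of a constant module $k^N$, then $\nu(V)=\int\dim V\,d\nu$. This applies to all subquotients of f.g. modules.
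2. Mass is additive on short exact sequences.
3. The mass of a directed union of submodules is the supremum of their masses.
4. If $A_1\supset A_2\supset\cdots$ and $\nu(A_1)<\infty$, then $\nu(\bigcap_j A_j)=\lim_j\nu(A_j)$.

*Proof.* (1) Write $V=G/R$ with $R\subset G\subset k^N$. The functions $\dim G$ and $\dim R$ are increasing, hence measurable. For $1\le i\le N$, choose a finite subset $T_i$ of the upset $U_i=\{\dim G\ge i\}$ with $\nu(U_i\setminus{\uparrow}T_i)<\varepsilon$.

Let $G'$ be generated by the spaces $G_q$ for $q\in\bigcup_i T_i$. Then $\dim G'\ge i$ on ${\uparrow}T_i$, so $\int\dim(G/G')\,d\nu\le N\varepsilon$. The image of $G'$ in $V$ is f.g., which gives $\nu(V)\ge\int\dim V\,d\nu-N\varepsilon$. The inequality $\nu(V)\le\int\dim V\,d\nu$ is clear.

(2) Let $A\subset V$. For f.g. $B\subset V$, part (1) gives
$$\nu(B)=\nu(B\cap A)+\nu((B+A)/A)\le\nu(A)+\nu(V/A).$$
Conversely, we can choose $B$ so that it contains any given f.g. submodule of $A$ and its image contains any given f.g. submodule of $V/A$.

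(3) A f.g. submodule of a directed union lies in one of its members.

(4) By (2), there is a f.g. $B\subset A_1$ with $\nu(A_1/B)<\varepsilon$. Then $\nu(A_j)\le\nu(A_j\cap B)+\varepsilon$. By (1) and dominated convergence, $\nu(A_j\cap B)$ tends to $\nu(B\cap\bigcap_j A_j)\le\nu(\bigcap_j A_j)$. ∎

The lemma applies to $\alpha^+$, $\alpha^-$ and $\beta$. So, on modules of finite mass, $\omega=\alpha-\theta\beta$ is additive, and it is continuous along directed unions and decreasing sequences.

**Existence.** Put $\Phi=\sup_{A\subset V}\omega(A)<\infty$ and $e(A)=\Phi-\omega(A)\ge0$. Additivity gives
$$e(A+B)+e(A\cap B)=e(A)+e(B).\tag{3}$$
Choose $A_j$ with $e(A_j)\le2^{-j}$. By (3) and continuity, $B_j=\sum_{i\ge j}A_i$ has $e(B_j)\le2^{1-j}$. Hence $e(\bigcap_j B_j)=0$, so a maximiser exists.

By (3), the maximisers form a directed family. Their union $M$ is therefore the largest maximiser. We have $\omega(A)\le\omega(M)$ for $A\subset M$, and $\omega(A)<\omega(M)$ for $A\supsetneq M$. These statements are (HN1) and (HN2).

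**Uniqueness.** If $M$ satisfies (HN1) and (HN2), then every $A\subset V$ satisfies
$$\omega(A)=\omega(A\cap M)+\omega((A+M)/M)\le\omega(M),$$
with equality only if $A\subset M$. So $M$ is the largest maximiser.

**Functoriality and monotonicity.** Let $f:V\to V'$ and $\theta'\le\theta$. The image of $V^\theta$ in $V'/V'^{\theta'}$ has $\alpha\ge\theta\beta\ge\theta'\beta$ by (HN1). By (HN2) it is zero.

**Agreement.** Suppose that $V$ has a finite HN filtration in the sense of [F], with step $M$ at $\theta$. Every f.p. quotient of $M$ is an iterated extension of quotients of semistable modules of slope at least $\theta$. It therefore has $\alpha\ge\theta\beta$. Similarly, there is $\theta'<\theta$ such that every f.p. submodule of $V/M$ has $\alpha\le\theta'\beta$.

Over an upper semilattice, f.g. submodules of f.p. modules are f.p. By continuity, both inequalities therefore extend to all quotients and submodules. A nonzero submodule of $V/M$ contains a nonzero f.p. submodule, so it has $\beta>0$. Thus $M$ satisfies (HN1) and (HN2). ∎

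The last three arguments, restricted to f.p. modules, show that in setting (F) too, $V^\theta$ is functorial and is the largest maximiser of $\alpha-\theta\beta$.

## 4. Proof of Theorem 2

Functoriality, applied to $V[x]\to V[x']$ for $x\le x'$, shows that $S^uV$ is a submodule of $V[y]$. It also shows that $S^u$ is a subfunctor of $V\mapsto V[y]$. By definition $S^u$ commutes with shifts. So an $\varepsilon$-interleaving of $V,V'$ induces one of $M=S^uV$ and $M'=S^uV'$.

Since $c(t)+\varepsilon\mathbf 1\le c(t+\varepsilon)$, the modules $M\circ c$ and $M'\circ c$ are then $\varepsilon$-interleaved. The algebraic stability theorem states that $W_\infty\le d_I$ for pointwise finite-dimensional $\mathbb R$-modules [BaL]. This gives the right-hand inequality.

For the left-hand inequality, fix $x\le x'$. Use the path with $c(t)=x+t\mathbf 1$ for $t\le0$ and $c(t)=x'+t\mathbf 1$ for $t>0$. Suppose $W_\infty(M\circ c,M'\circ c)<\varepsilon$. Then, for some $\eta>0$, the bars of $M\circ c$ containing $[-\varepsilon,\varepsilon]$ are matched injectively to bars of $M'\circ c$ containing $[-\eta,\eta]$. Hence
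$$\operatorname{rk}_M(x-\varepsilon\mathbf 1,x'+\varepsilon\mathbf 1)\le\operatorname{rk}_{M'}(x-\eta\mathbf 1,x'+\eta\mathbf 1)\le\operatorname{rk}_{M'}(x,x').$$
The same holds with $M,M'$ exchanged. ∎

## 5. Proof of Theorem 3

Let $E_\bullet$ be a finite-dimensional chain complex with a homogeneous basis $\Sigma$. A *filtration* $K$ assigns a nonempty f.g. upset $U_\sigma\subset\mathbb R^n$ to each $\sigma\in\Sigma$, so that every $K_x=\operatorname{span}\{\sigma:x\in U_\sigma\}$ is a subcomplex. This includes multicritical filtrations of finite cell complexes. Shifts and finite intersections of filtrations are filtrations.

For two filtrations $K,K'$, let $\varepsilon_\sigma$ be the least $\varepsilon\ge0$ such that $U_\sigma+\varepsilon\mathbf 1\subset U'_\sigma$ and $U'_\sigma+\varepsilon\mathbf 1\subset U_\sigma$.

**Theorem 6.** In cases (a) and (b), for every path $c$ and $1\le p<\infty$,
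$$\sum_j\int w_p^{u,c}(H_jK,H_jK')^p\,d\rho(u)\le C\sum_{\sigma\in\Sigma}\varepsilon_\sigma^p .$$

This implies Theorem 3. Two presentations with the same matrix are two filtrations of a two-term complex, and the presented modules are their $H_0$. The number $\varepsilon_\sigma$ is the $\ell^\infty$ distance between the two grades of $\sigma$, which is at most their $\ell^p$ distance. The left side of Theorem 3 is a pseudometric by Minkowski's inequality. So the maximality of $d_I^p$ gives the claim.

### Step 1. Lifting to subspaces

Let $F_j(K)$ and $R_j(K)$ be the modules of $j$-cycles and $j$-boundaries. They are f.p. submodules of the constant module $E_j$. For $u=(\theta,y)$ put $R_j^u(K,x)=R_j(K)_{x+y}$. Let $G_j^u(K,x)\subset F_j(K)_{x+y}$ be the preimage of $(S^uH_jK)_x$. Thus
$$(S^uH_jK)_x=G_j^u(K,x)/R_j^u(K,x).$$
Below, $X$ ranges over all the symbols $G_j$ and $R_j$. By functoriality and monotonicity of the HN filtration,
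$$X^u(K,x)\text{ increases with }K,\ x,\ y\text{ and }-\theta,\qquad X^u(K[z],x)=X^u(K,x+z).\tag{4}$$

This also settles measurability. Suppose $f(r,y)$ is bounded, monotone in each real variable $r_i$, and measurable in $y$. Its lower and upper regularisations in $r$, taken over rational points, are jointly measurable and enclose $f$. For each $y$ they agree at almost every $r$. So $f$ is measurable for the completed product measure.

By (4), all dimensions and ranks used below are linear combinations of such functions. The endpoints of a barcode with a bounded number of bars are Borel functions of its ranks at rational pairs. Hence $w_p^{u,c}$ is measurable in $u$.

### Step 2. A conservation law

**Lemma 7.** There is a positive linear form $\mu$, satisfying $\mu(f)\le C\sup f$ for $f\ge0$, such that for all filtrations $J\subset K$ and all $x$,
$$\sum_X\int\dim\frac{X^u(K,x)}{X^u(J,x)}\,d\rho(u)\le\mu\big(K[x]/J[x]\big).$$
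On the right, dimensions are summed over all degrees.

*Proof.* Put $\beta_P(f)=\beta(f\cdot 1_P)$, and make the following choices.

| Case | $\theta(\tau)$ | $\gamma$ | $\lambda$ | $\omega_0$ |
|---|---|---|---|---|
| (a) | $1/\tau$ | $\alpha$ | $\beta_P$ | $-\beta_P$ |
| (b) | $b-\tau(b-a)$ | $\beta$ | $\beta+\kappa$ | $(\alpha-b\beta)/(b-a)$ |

Then $\rho$ is the image of $d\tau\otimes\gamma$ under $(\tau,y)\mapsto(\theta(\tau),y)$, where $0<\tau<1$. Set $\omega_\tau=\omega_0+\tau\gamma$ and $\mu=\gamma+\lambda$. In both cases $\mu$ has total mass at most $C$, and
$$\omega_1\le\mu,\qquad-\omega_0\le\lambda.\tag{5}$$

For every f.p. module $V$, the submodule $V^{\theta(\tau)}$ maximises $\omega_\tau$. In case (b) this holds because $\omega_\tau=(\alpha-\theta(\tau)\beta)/(b-a)$. In case (a), given $A\subset V$, let $A_P$ be the submodule equal to $A$ on $P$ and zero elsewhere. Then
$$\omega_\tau(A)=(\tau\alpha-\beta)(A_P)\le(\tau\alpha-\beta)(V^{1/\tau})\le\omega_\tau(V^{1/\tau}).$$

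Fix $j$, write $F=F_j(K)[x]$ and $R=R_j(K)[x]$, and define
$$\Psi(\tau)=\sup_{R\subset G\subset F}\omega_\tau(G).$$
This is a convex Lipschitz function of $\tau$. For $0<\tau<1$, the supremum is attained by the module $G_\tau:y\mapsto G_j^{\theta(\tau),y}(K,x)$. So $\gamma(G_\tau)$ is a subgradient of $\Psi$ at $\tau$, and
$$\int\dim G_j^u(K,x)\,d\rho(u)=\int_0^1\gamma(G_\tau)\,d\tau=\Psi(1)-\Psi(0).\tag{6}$$

Let $\bar F\subset F$, $\bar R\subset R$ and $\bar\Psi$ be the corresponding objects for $J$.

If $R\subset G\subset F$, then $\bar R\subset G\cap\bar F\subset\bar F$, and $G/(G\cap\bar F)$ embeds in $F/\bar F$. By (5),
$$\Psi(1)\le\bar\Psi(1)+\mu(F/\bar F).$$

If $\bar R\subset\bar G\subset\bar F$, then $R\subset\bar G+R\subset F$, and $(\bar G+R)/\bar G$ is a quotient of $R/\bar R$. By (5),
$$\bar\Psi(0)\le\Psi(0)+\lambda(R/\bar R).$$

By (6), the term $X=G_j$ in the lemma is therefore at most $\mu(F/\bar F)+\lambda(R/\bar R)$. The term $X=R_j$ equals $\gamma(R/\bar R)$. Together they are at most $\mu(F/\bar F)+\mu(R/\bar R)$. Sum over $j$, using the rank–nullity identity $\dim K=\sum_j(\dim F_j(K)+\dim R_j(K))$ and its analogue for $J$. ∎

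### Step 3. Integrating along the path

For $s\ge0$ define
$$T^u(s)=\sum_X\int_{\mathbb R}\left(\dim\frac{X^u(K,c(t))}{X^u(K\cap K'[s\mathbf 1],c(t))}+\dim\frac{X^u(K',c(t))}{X^u(K'\cap K[s\mathbf 1],c(t))}\right)dt .$$
We claim that
$$\int T^u(s)\,d\rho(u)\le C\sum_\sigma(\varepsilon_\sigma-s)_+.\tag{7}$$

Consider the sets
$$A_\sigma=\{z\in U_\sigma:z+s\mathbf 1\notin U'_\sigma\},\qquad A'_\sigma=\{z\in U'_\sigma:z+s\mathbf 1\notin U_\sigma\},$$
and let $h_\sigma$ be the sum of their indicator functions. By Tonelli's theorem and Lemma 7, the left side of (7) is at most
$$\sum_\sigma\int_{\mathbb R}\mu\big(h_\sigma(c(t)+\cdot)\big)\,dt .$$
Each integrand is a linear combination of monotone functions of $t$, so it is measurable.

We have $A_\sigma\subset U_\sigma\setminus U'_\sigma$ and $A'_\sigma\subset U'_\sigma\setminus U_\sigma$. So no point of $A_\sigma$ is comparable with a point of $A'_\sigma$, and a translated path $c+y$ meets at most one of these two sets.

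Suppose that $c+y$ lies in $A_\sigma$ at times $t\le t'$. Then $t'-t<\varepsilon_\sigma-s$, since otherwise
$$c(t')+y+s\mathbf 1\ \ge\ c(t)+y+\varepsilon_\sigma\mathbf 1\ \in U'_\sigma .$$
The same holds for $A'_\sigma$. Hence, for all $\eta>0$ and all $t,y$,
$$\sum_{m\in\mathbb Z}h_\sigma(c(t+m\eta)+y)\le\frac{(\varepsilon_\sigma-s)_+}{\eta}+1 .$$
Apply $\mu$ in the variable $y$ to the finite partial sums, and integrate over $t\in[0,\eta)$. This gives
$$\int_{\mathbb R}\mu\big(h_\sigma(c(t)+\cdot)\big)\,dt\le C\big((\varepsilon_\sigma-s)_++\eta\big).$$
Letting $\eta\to0$ proves (7). The argument uses only finite additivity of $\mu$, so it applies in setting (F) as well.

### Step 4. From flags to barcodes

Fix $u$ and $X$, and put $X_t=X^u(K,c(t))$ and $X'_t=X^u(K',c(t))$. These increasing families of subspaces vanish for $t\ll0$. They have the same union $X_\infty$, because (4) gives $X_t\subset X'_{t+\varepsilon}$ and $X'_t\subset X_{t+\varepsilon}$ for $\varepsilon=\max_\sigma\varepsilon_\sigma$.

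Any two flags in a finite-dimensional space have a common adapted basis. So there are a basis $(e_i)$ of $X_\infty$ and real numbers $g_i,g_i'$ such that, for all but finitely many $t$,
$$X_t=\operatorname{span}\{e_i:g_i\le t\},\qquad X'_t=\operatorname{span}\{e_i:g'_i\le t\}.$$
Let $\Delta^u$ be the multiset of the numbers $|g_i-g_i'|$, over all $i$ and all $X$.

Write the inclusion $(R_j)_\infty\subset(G_j)_\infty$ as a matrix in these bases. With the unprimed grades it presents $(S^uH_jK)\circ c$, and with the primed grades it presents $(S^uH_jK')\circ c$. Both statements hold up to changes at finitely many $t$, which do not affect $W_p$. By (1),
$$\sum_jw_p^{u,c}(H_jK,H_jK')^p\le\sum_{d\in\Delta^u}d^p.\tag{8}$$

Next, (4) and $c(t)+s\mathbf 1\le c(t+s)$ give
$$X^u(K\cap K'[s\mathbf 1],c(t))\subset X_t\cap X'_{t+s}.$$
For almost every $t$, the codimension of $X_t\cap X'_{t+s}$ in $X_t$ is $\#\{i:g_i\le t<g_i'-s\}$. Its integral over $t$ is $\sum_i(g_i'-g_i-s)_+$. Adding the symmetric estimate and summing over $X$ gives
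$$\sum_{d\in\Delta^u}(d-s)_+\le T^u(s).\tag{9}$$

### Step 5. Conclusion

For $p=1$, combine (7), (8) and (9) at $s=0$. For $p>1$, use the identity
$$d^p=p(p-1)\int_0^\infty(d-s)_+\,s^{p-2}\,ds .$$
By (8), (9), Tonelli's theorem and (7),
$$\sum_j\int w_p^{u,c}(H_jK,H_jK')^p\,d\rho\le p(p-1)\int_0^\infty C\sum_\sigma(\varepsilon_\sigma-s)_+\,s^{p-2}\,ds=C\sum_\sigma\varepsilon_\sigma^p .$$
This proves Theorems 6 and 3. ∎

## 6. Proof of Theorem 4

Let $\alpha=\delta_0$ and $\beta({\uparrow}0)=1$. For a subspace $U\subset V_x$, let $\ell_x(U)$ be the value of $\beta$ on the submodule of $V[x]$ generated by $U$. This is the smallest submodule whose fibre at $0$ is $U$. Therefore
$$(S_\tau V)_x\text{ is the largest maximiser of }\ U\mapsto\tau\dim U-\ell_x(U).\tag{10}$$
For $\tau\ge1$ this function increases with $U$, so $S_\tau V=V$. For $\theta\le0$ the form $\alpha-\theta\beta$ is nonnegative, so again $S^{\theta,0}V=V$. Being a subfunctor of the identity, $S^{\theta,0}$ commutes with finite direct sums.

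Under the hypotheses of Theorem 4, let $Y$ be a random vector with law $\beta|_{{\uparrow}0}$. Then $\ell_x(U)=\mathbb E\dim V_{x\le x+Y}(U)$. We use the path $c(t)=t\mathbf 1$ throughout.

### Part 1: the constant

For $M>0$ and $b\in\{0,\varepsilon\}$, let $V^{(b)}$ have one generator at $-M\mathbf 1$ and one relation at $(b,-M,\dots,-M)$. Then $d_I^p(V^{(0)},V^{(\varepsilon)})\le\varepsilon$.

Let $q:(0,1)\to(0,\infty)$ be the quantile function of $Y_1$. By (10), $(S_\tau V^{(b)})\circ c$ has the single bar $[\max(-M,b-q(\tau)),\,b)$.

Suppose $2\varepsilon\le q(\tau)\le M$. Matching the two bars has $p$-th power cost $2\varepsilon^p$. Leaving both unmatched has $p$-th power cost $4(q(\tau)/2)^p\ge4\varepsilon^p$. So the integral in (2) is at least $2\varepsilon^p\,\mathbb P(2\varepsilon\le Y_1\le M)$. This probability tends to $1$ as $\varepsilon\to0$ and $M\to\infty$. ∎

### Part 2: failure at a fixed threshold

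We may assume $n=2$. For larger $n$, give all grades the value $-1$ in the remaining coordinates, take $\varepsilon<1$ below, and use the law of $(Y_1,Y_2)$.

Fix $N\ge2$. For $r>0$ put $z_i=r(i+1,N+1-i)$ for $0\le i\le N$. Let $\Lambda$ be the union of the half-open rectangles $[0,z_i)$. As $r$ grows, $\beta(\Lambda)$ increases continuously and strictly from $0$ to $1$. So we can choose $r$ such that $\xi=\beta(\Lambda)-\tau$ is positive and smaller than the measure of each square $[z_i-r\mathbf 1,z_i)$.

Choose $\pi$ with
$$\frac{N}{N+1}\,\xi<\pi<\xi,$$
and choose squares $Q_i=[b_i,z_i)$ of side less than $r$ with $\beta(Q_i)=\pi$. These squares are disjoint, and $\Lambda\cap{\uparrow}b_i=Q_i$.

Let $v_1,\dots,v_N$ be the standard basis of $k^N$, and put $v_0=v_1+\dots+v_N$. Any $N$ of these $N+1$ vectors are independent. Define $V$ by the following presentation:

- the generators $v_1,\dots,v_N$ have grade $(-\varepsilon,-\varepsilon)$;
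- for $0\le i\le N$, the relation $v_i=0$ has grade $b_i$;
- all generators are killed at each minimal point of ${\uparrow}0\setminus\Lambda$.

Define $V'$ in the same way, except that the generator $v_N$ has grade $(0,-\varepsilon)$.

For $U\subset V_0=k^N$,
$$\tau\dim U-\ell_0(U)=\pi\,\#\{i:v_i\in U\}-\xi\dim U .$$
This is at most $\pi-\xi<0$ when $0\ne U\ne k^N$. For $U=k^N$ it equals $(N+1)\pi-N\xi>0$.

Let $-\varepsilon\le t<0$. Then $|\ell_{t\mathbf 1}(U)-\ell_0(U)|$ is at most $N$ times the probability that some relation is present at $Y$ but not at $Y-\varepsilon\mathbf 1$. This probability tends to $0$ with $\varepsilon$. So for small $\varepsilon$ the strict signs above persist at $t\mathbf 1$, for all $U$.

The space $V'_{t\mathbf 1}$ is a hyperplane of $k^N$, and its subspaces have the same values of $\ell_{t\mathbf 1}$ in $V'$ as in $V$. By (10),
$$(S_\tau V)_{t\mathbf 1}=k^N,\qquad(S_\tau V')_{t\mathbf 1}=0\qquad(-\varepsilon\le t<0).$$

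There is $t_0>0$, independent of $\varepsilon$, such that no relation is present at $t\mathbf 1$ for $t<t_0$. Thus $(S_\tau V)\circ c$ has $N$ bars born at $-\varepsilon$, each of length at least $t_0$. The module $(S_\tau V')\circ c$ has no bar born before $0$. If $\varepsilon\le t_0/2$, each of these $N$ bars contributes at least $\varepsilon^p$ to the $p$-th power cost of any matching.

Now take the direct sums of $m$ copies of $V$ and of $V'$, with $m$ large and $\varepsilon=\eta\,m^{-1/p}$. Their presentation distance is at most $m^{1/p}\varepsilon=\eta$. By the same count, the Wasserstein distance at $\tau$ is at least $(mN)^{1/p}\varepsilon=N^{1/p}\eta$. Since $N$ is arbitrary, the claim follows. ∎

### Part 3: comparison with erosion

Write $I[a,b)$ for the indicator module of $[a,b)\times[0,\infty)^{n-1}$. Put
$$V'=\bigoplus_{i=1}^{3m}I[0,i/m),\qquad V=V'\oplus I[1,3).$$
At $\theta=0$, the bar $[1,3)$ of $V\circ c$ is either unmatched or matched to a bar born at $0$. Hence $w_\infty^{(0,0),c}(V,V')\ge1$.

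Now fix any $\theta$ and $x\le x'$, and let $\varepsilon=1/m$. A summand $I[a,b)$ contributes $1$ to $s^\theta(x,x')$ exactly when $x$ and $x'$ lie in its support and $\theta\,\mathbb P(Y_1<b-x_1)\le1$. Every summand that contributes at $(x-\varepsilon\mathbf 1,x'+\varepsilon\mathbf 1)$ also contributes at $(x,x')$.

Suppose that $I[1,3)$ contributes at $(x-\varepsilon\mathbf 1,x'+\varepsilon\mathbf 1)$. Choose $i$ with $x_1'<i/m\le x_1'+\varepsilon<3$. Then $I[0,i/m)$ contributes at $(x,x')$ but not at $(x-\varepsilon\mathbf 1,x'+\varepsilon\mathbf 1)$. So in all cases
$$s_V^\theta(x-\varepsilon\mathbf 1,x'+\varepsilon\mathbf 1)\le s^\theta_{V'}(x,x').$$
The inequality with $V,V'$ exchanged holds because $V'$ is a summand of $V$. Hence $d_E(s_V^\theta,s_{V'}^\theta)\le1/m$ for every $\theta$. ∎

**Remark.** For the skyscraper invariant, Theorem 3 averages only over the threshold, and Theorem 4 shows that this average is necessary. In case (b) it also averages over translates of $Z$. I do not know whether that second average can be removed for $p<\infty$.
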